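# Waiting for heat and entropy in an unbounded phase space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saito and Dhar proposed that the time at which an entropic current first reaches a fixed threshold has the tail $t^{-3/2}e^{-\Gamma t}$, with a rate that is set by the cumulants and does not depend on the sign of the threshold. For heat transfer their argument was heuristic. We determine the tail rigorously for quadratic currents in stationary linear Langevin systems of any dimension, overdamped or underdamped. For each sign of the threshold, the proposed law holds if and only if an explicit matrix is positive definite. Otherwise we obtain the exact rate and power that replace it. Total entropy production always obeys the law. Heat in a harmonic network between two baths obeys it whenever the temperature ratio is below 3, and this constant is optimal. In the oscillator model of Saito and Dhar the law fails from the ratio $3+2\sqrt2$ on, and beyond this ratio the two signs decay at different rates.

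## Introduction

Fluctuations of heat, work and entropy in a steady state are usually described at a fixed large time, through the cumulant generating function (CGF) $\mu(\xi)$ and its fluctuation symmetry [1]. A complementary description fixes the size of the fluctuation and asks when it first occurs. Saito and Dhar [2] proposed that the resulting first passage time distribution (FPTD) behaves as

$$
\mathcal F(t)\propto t^{-3/2}e^{-\Gamma_*t},\qquad \Gamma_*=-\min_\xi\mu(\xi),\tag{1}
$$

for thresholds of any size and either sign. Their cumulant series is an expansion of this $\Gamma_*$. They derived Eq. (1) for a ring and a quantum dot. For heat transfer between two coupled particles they gave a heuristic argument and a simulation.

Later work established first passage symmetries for entropy [3], large deviation relations and bounds at large thresholds [4,5], and an experimentally tested approximation for charge transfer [6]. In probability theory, the local $-3/2$ law has been proved for walks driven by finite Markov chains and by random matrix products [7,8]. Survival probabilities are also known for centered walks driven by more general chains [9], and for additive functionals of one-dimensional processes in the regime of power-law decay [10].

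These results do not settle the case of heat, because the energy stored in a Langevin system is unbounded. Such boundary terms are known to change large deviation functions at fixed time [11–15]. Their effect on first passage is a separate problem. A large initial fluctuation can postpone the passage, but it can also push the current through the threshold at once.

In this Letter we solve this problem for linear systems. We obtain a necessary and sufficient condition for Eq. (1), together with the exact tail wherever the condition fails. The Riccati matrices that we use are those of the fixed-time theory [14–16]. The regular case is proved by adapting the duality method of Refs. [7,17]. The main new ingredient is a pathwise identity, Eq. (12), which controls survival during a large boundary fluctuation. Full proofs are in the Supplementary Material.

## Linear Langevin systems

Let $X_t\in\mathbb R^d$ and the current $Q_t$ obey the Itô equations

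$$
dX=-AX\,dt+B\,dW,\qquad dQ=(X\cdot CX+c)\,dt+DX\cdot dW,\qquad Q_0=0. \tag{2}
$$

Here $W$ is a vector Wiener process, $C$ is symmetric, and $A$ is stable, meaning that its eigenvalues have positive real parts. The process starts from its steady state $\nu(dx)\propto e^{-x\cdot Sx/2}dx$, which we assume to be nondegenerate. The noise itself may be degenerate, so inertia is allowed. Heat, work done by linear forces, entropy production and stochastic area all have the form (2).

For a noise history $w\in L^2(\mathbb R)$, let $x(s)=\int_{-\infty}^s e^{-A(s-u)}Bw(u)\,du$. For a time interval $I$, define

$$
q_I(w)=\int_I(x\cdot Cx+Dx\cdot w)\,ds,\qquad \mathcal A_{\xi,I}(w)=\tfrac12\|w\|^2-\xi q_I(w). \tag{3}
$$

The values of $\xi$ with $\mathcal A_{\xi,\mathbb R}\ge\epsilon\|w\|^2$ for some $\epsilon>0$ form an open interval $\mathcal I$ containing zero. The frequency theorem of control theory [18] states that, for $\xi\in\mathcal I$, the Riccati equation

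$$
A^TR_\xi+R_\xi A=2\xi C+K_\xi^TK_\xi,\qquad K_\xi=B^TR_\xi+\xi D, \tag{4}
$$

has exactly one real symmetric solution for which $A_\xi=A-BK_\xi$ is stable. The CGF, without boundary contributions, is $\mu(\xi)=\xi c+\frac12\operatorname{tr}B^TR_\xi B$.

Let $S_\xi$ be the inverse stationary covariance when $A$ is replaced by $A_\xi$, and set

$$
N^-_\xi=S-R_\xi,\qquad N^+_\xi=S_\xi+R_\xi. \tag{5}
$$

These matrices measure the net cost of a large initial or final state:

$$
\tfrac12x\cdot N^-_\xi x=\min_{x(0)=x}\mathcal A_{\xi,[0,\infty)},\qquad
\tfrac12x\cdot N^+_\xi x=\min_{x(0)=x}\mathcal A_{\xi,(-\infty,0]}. \tag{6}
$$

We orient the current so that its mean is negative, and assume that the minimum in Eq. (1) is attained:

$$
\mu'(0)<0,\qquad \mu'(\xi_*)=0\ \text{ for some }\xi_*\in\mathcal I. \tag{7}
$$

This assumption is verified below for heat and entropy.

Let $\tau_\pm$ be the first time at which $Q=\pm L$, where $L>0$. We call $-L$ the downstream threshold and $+L$ the upstream threshold. For each sign we define three numbers.

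- $\xi_\pm$ is the first zero of $\det N^\pm_\xi$ in $(0,\xi_*]$. If there is none, $\xi_\pm=\xi_*$.
- $m$ is the dimension of the kernel of $N^\pm_{\xi_\pm}$.
- Downstream, $k=0$. Upstream, $k=1$ if $D$ vanishes on this kernel, and $k=2$ otherwise.

Our main result is the following. *Under assumption (7), for either sign and every $L>0$, there is a constant $0<\mathcal C_\pm(L)<\infty$ such that, as $t\to\infty$,*

$$
\begin{gathered}
\mathcal P_\pm(t):=P(t<\tau_\pm<\infty)=[\mathcal C_\pm(L)+o(1)]\;t^{\theta}e^{-\Gamma_\pm t},\qquad \Gamma_\pm=-\mu(\xi_\pm),\\[4pt]
\theta=\begin{cases}
-3/2, & m=0\quad\text{(regular)},\\
(m+k)/4-1, & m\ge1,\ \xi_\pm=\xi_*\quad\text{(critical)},\\
(m+k)/2-1, & \xi_\pm<\xi_*\quad\text{(boundary dominated)}.
\end{cases}
\end{gathered}\tag{8}
$$

Equation (8) has several consequences. First, a histogram of the FPTD with any fixed bin width $\delta$ has the same form, since $P(t<\tau_\pm\le t+\delta)\sim(1-e^{-\Gamma_\pm\delta})\mathcal P_\pm(t)$. This is the sense in which we prove Eq. (1); we make no claim about the pointwise density. Outside the regular case, however, Eq. (8) rules out Eq. (1) for the density too.

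Second, Eq. (6) shows that $x\cdot N^\pm_\xi x$ is concave in $\xi$, and $N_0^\pm=S>0$. A single matrix therefore decides the case. The tail is regular if $N^\pm_{\xi_*}$ is positive definite, critical if it is singular and semidefinite, and boundary dominated if it has a negative eigenvalue. In the last case $\Gamma_\pm<\Gamma_*$.

Third, each threshold feels only one end of the trajectory. A large initial state never changes the upstream rate or power, and a large final state never changes the downstream ones. At fixed time, by contrast, both ends matter [13,15].

Finally, no formula involving only the long-time cumulants can hold in general. Let $X^{(1)}$ be one coordinate, and add $\alpha[(X_t^{(1)})^2-(X_0^{(1)})^2]/2$ to a current with regular tails. This leaves $\mu$ unchanged and shifts one diagonal entry of $N^\pm_\xi$ by $\mp\xi\alpha$. Varying $\alpha$ thus produces all three cases for either sign.

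## Heat transfer between coupled oscillators

Model (c) of Ref. [2] consists of two overdamped particles joined by a spring and kept at temperatures $T_L$ and $T_R$. Set the friction and the spring constant to one. The extension $X$ and the Stratonovich heat $Q$ given to the right bath then satisfy the Itô equations

$$
dX=-2X\,dt+\sqrt{2T_L}\,dW_L-\sqrt{2T_R}\,dW_R,\qquad dQ=(X^2-T_R)\,dt+\sqrt{2T_R}\,X\,dW_R. \tag{9}
$$

For $T_R<T_L$ both tails are regular, by the result on networks in the next section. We therefore take $T_R>T_L$. Equation (4) becomes $2R=\xi+T_LR^2+T_R(\xi-R)^2$. With $\Delta=\sqrt{(1+\xi T_R)(1-\xi T_L)}$, its stabilizing solution gives

$$
A_\xi=2\Delta,\qquad \mu=1-\Delta,\qquad N^\pm_\xi=\frac{1\pm\xi T_R+\Delta}{T_L+T_R}. \tag{10}
$$

Hence $\xi_*=(T_R-T_L)/(2T_LT_R)$ and $\Gamma_*=(T_L+T_R)/(2\sqrt{T_LT_R})-1$. Since $N^+_\xi>0$, the upstream tail always obeys Eq. (1).

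The only positive zero of $N^-_\xi$ is $(3T_R-T_L)/[T_R(T_L+T_R)]$. It lies in $(0,\xi_*]$ exactly when $T_R^2-6T_LT_R+T_L^2\ge0$. Equation (8) now gives

$$
\mathcal P_-(t)\sim\mathcal C_-(L)\times
\begin{cases}
t^{-3/2}e^{-\Gamma_*t}, & T_R/T_L<3+2\sqrt2,\\[2pt]
t^{-3/4}e^{-(\sqrt2-1)t}, & T_R/T_L=3+2\sqrt2,\\[2pt]
t^{-1/2}\exp\!\Big(-\dfrac{T_R-3T_L}{T_R+T_L}\,t\Big), & T_R/T_L>3+2\sqrt2.
\end{cases}\tag{11}
$$

The simulation in Ref. [2] used $T_R/T_L=5$, just below the transition at about $5.83$. Far above the transition the discrepancy is unbounded: as $T_R/T_L\to\infty$, the rate $\Gamma_*$ diverges while $\Gamma_-$ tends to $1$. The zero of $N^-_\xi$ is the branch point found by Visco [13], and the transition lies where he found the extended fluctuation relation to fail at fixed time.

## Two further examples

*Total entropy production.* Suppose that $\mathcal S^{\rm tot}$, the logarithm of the ratio of forward to time-reversed path probabilities, has the form (2) and a positive mean. This covers driven overdamped linear systems with nondegenerate noise, as well as thermally driven harmonic networks [15]. Then $Q=-\mathcal S^{\rm tot}$ satisfies (7) with $\xi_*=1/2$, and both tails are regular. Equation (1) thus holds for total entropy arbitrarily far from equilibrium.

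*Heat in harmonic networks.* Consider any finite harmonic network, overdamped or underdamped, with a unique steady state that carries heat between baths at $T_1>T_2$. Assumption (7) holds for the heat at either contact, and we find the following.

- At the cold bath, both tails are regular at all temperatures.
- At the hot bath, the upstream tail is regular at all temperatures.
- At the hot bath, the downstream tail is regular whenever $T_1<3T_2$. For every ratio above 3 there is a network in which it is boundary dominated.

## Basic identity and dependence on the threshold

In the boundary dominated downstream case, the surviving trajectories start with $|X_0|^2$ of order $t$. Relaxation carries $Q$ far from the threshold, and the drift needs a time $t$ to bring it back. Brownian motion with drift behaves similarly when its initial position has an exponential tail [19]. In a network, however, relaxation is oscillatory, and one must show that it does not drive $Q$ through the threshold on the way.

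Put $\xi=\xi_-$, $N=N^-_\xi$, $|x|_N^2=x\cdot Nx$ and $G=\xi D-B^TN$. Under the tilted dynamics, whose drift matrix is $A_\xi$,

$$
\xi Q_s=\tfrac12|X_s|_N^2-\tfrac12|X_0|_N^2+[\mu(\xi)-\operatorname{tr}A]s+\mathcal B(a_s)+\tfrac12a_s,\qquad a_s=\int_0^s|GX_u|^2du, \tag{12}
$$

where $\mathcal B$ is a standard Brownian motion. The dominant initial states lie near the kernel of $N$, so $|X_0|_N$ is of order one. The first term is nonnegative, and the last two form a Brownian motion with positive drift. Thus $Q$ dips only by an amount of order one during relaxation, however large $X_0$ is.

The identity also fixes the dependence on $L$. Whenever $m\ge1$,

$$
\mathcal C_-(L)\propto
\begin{cases}
e^{\xi_-L}-1, & D\neq0\text{ on }\ker N,\\
e^{\xi_-L}\,\Phi\big(\sqrt{2\xi_-L}\big), & D=0\text{ on }\ker N,
\end{cases}\tag{13}
$$

where $\Phi$ is the standard normal distribution function. This holds for every $L>0$.

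## Summary

Equation (8) classifies the first passage tails of quadratic currents in stationary linear Langevin systems. It proves the law of Ref. [2] in its exact range of validity, which includes total entropy production and heat at the cold contact. Outside this range the power changes, and beyond the critical point the rate changes too. Equation (11) shows that this happens already for two coupled particles. The proofs use linearity throughout, and the corresponding classification for anharmonic systems remains open.

---

# Supplementary Material

A *system* is a pair $(X,Q)$ of the form (2), with stable $A$ and a nondegenerate steady state. The sign $\lesssim$ means $\le$ up to a constant that does not depend on the time or the starting point. The constant may depend on the exponent $p\ge2$, which is arbitrary. We write $O(t^{-\infty})$ for a term smaller than every power of $t$, $\|\cdot\|_p$ for the $L^p$ norm, and $\varphi$ for the standard normal density.

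## I. Tilting, time reversal and derivation of Eq. (6)

### A. The tilted dynamics

Itô's formula and Eq. (4) give

$$
\xi Q_t+\tfrac12X\cdot R_\xi X\Big|_0^t-\mu t=\int_0^tK_\xi X\cdot dW-\tfrac12\int_0^t|K_\xi X|^2ds. \tag{S1}
$$

Put $r(x)=e^{x\cdot R_\xi x/2}$. By Girsanov's theorem for linear equations, the formula

$$
dP^\xi_x=e^{\xi Q_t-\mu t}\,\frac{r(X_t)}{r(x)}\,dP_x\qquad\text{on }[0,t] \tag{S2}
$$

defines a law under which $W^\xi=W-\int K_\xi X\,ds$ is a Wiener process. Under this law $(X,Q)$ is again a system, with drift matrix $A_\xi$, because linear feedback preserves controllability. Its ergodicity and (S2) imply

$$
\mu(\xi)=\lim_{t\to\infty}t^{-1}\ln E\big[e^{\xi Q_t};\,|X_0|\le1,\ |X_t|\le1\big]. \tag{S3}
$$

In particular, boundary terms do not affect $\mu$.

The linearization of Eq. (4) is the invertible Lyapunov operator of $A_\xi$, so $R_\xi$ is analytic in $\xi$. Differentiating (S1) gives

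$$
Q_t=jt+g(X_0)-g(X_t)+M_t,\qquad M_t=\int_0^tJX\cdot dW^\xi, \tag{S4}
$$

with $j=\mu'(\xi)$, $g(x)=x\cdot R'_\xi x/2$ and $J=K'_\xi$. A second differentiation shows that $\mu''(\xi)=\sigma^2$, the stationary mean of $|JX|^2$ under $P^\xi$. If $\sigma$ vanished, $Q_t-jt$ would be a boundary term. Then $\mu$ would be linear by (S3), contrary to (7). Hence $\sigma>0$ throughout $\mathcal I$.

### B. The variational formula

The deterministic version of (S1) is

$$
\tfrac12|w|^2-\xi(x\cdot Cx+Dx\cdot w)=\tfrac12|w-K_\xi x|^2+\tfrac12\tfrac{d}{ds}(x\cdot R_\xi x).
$$

Fix $x(0)=x$. The integral over $[0,\infty)$ has minimum $-x\cdot R_\xi x/2$, attained at $w=K_\xi x$. On $(-\infty,0]$, the function $w-K_\xi x$ steers the tilted dynamics from $0$ to $x$, and the least energy needed for this is $x\cdot S_\xi x/2$. The minimum over that half-line is therefore $x\cdot(S_\xi+R_\xi)x/2$. Using these results with $\xi=0$ on the untilted half-line gives Eq. (6).

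### C. Time reversal

We use the standard reversal of a linear diffusion [20]. Set $\hat x(s)=x(-s)$ and $\hat w(s)=B^TSx(-s)-w(-s)$. The relation $SA+A^TS=SBB^TS$ gives

$$
|B^TSx-w|^2=|w|^2-\tfrac{d}{ds}(x\cdot Sx),
$$

so $w\mapsto\hat w$ is an isometry. The pair $(\hat x,\hat w)$ belongs to the system with the same $B$ and $S$ and with

$$
\hat A=BB^TS-A=S^{-1}A^TS,\qquad \hat D=-D,\qquad x\cdot\hat Cx=x\cdot Cx+Dx\cdot B^TSx. \tag{S5}
$$

Moreover $\hat q_I(\hat w)=q_{-I}(w)$. Reversing twice gives the identity, so the isometry is onto and maps white noise to white noise.

It follows that, in the steady state, $(\hat X_u,\hat Q_u)=(X_{s-u},\,Q_s-Q_{s-u})$ is the system (S5). Reversing the Itô integral changes only the constant $c$. The reversed system has the same $\mathcal I$, the same $\mu$ by (S3), and $\hat N^-_\xi=N^+_\xi$ by Eq. (6).

For any system with steady state $\pi$, write

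$$
Y_t=y+Q_t,\qquad Z_t=(X_t,Y_t),\qquad z=(x,y),\qquad \tau=\inf\{t:Y_t\le0\},\qquad \Pi(dz)=\pi(dx)\,dy.
$$

Its *dual* is $\check Z=(\hat X,\,y-\hat Q)$. Substituting $y'=y+Q_s$ and reversing the path gives

$$
\int f_1(z)\,E_z[f_2(Z_s);\tau>s]\,\Pi(dz)=\int f_2(z)\,E_z[f_1(\check Z_s);\check\tau>s]\,\Pi(dz). \tag{S6}
$$

## II. Derivation of Eqs. (8), (12) and (13) in the main text

Subsections A–C concern an arbitrary system with mean current $j$, variance $\sigma^2>0$ and decomposition (S4). Subsections D and E treat a large initial state. Subsections F–H assemble the result.

For $X_0=x$ and $s\ge2$ we use the standard estimates

$$
\begin{gathered}
\Big\|\sup_{u\le s}|X_u-e^{-Au}x|^2\Big\|_p\lesssim\ln s,\qquad
\|\langle M\rangle_s-\sigma^2s\|_p\lesssim\sqrt s+|x|^2,\\
\Big\|\sup_{u\le s}|M_u|\Big\|_p\lesssim\sqrt s+|x|.
\end{gathered}\tag{S7}
$$

The first follows from Gaussian tails on unit intervals. The second follows from exponential decay of correlations and the equivalence of moments of Gaussian polynomials. The third is then the Burkholder–Davis–Gundy inequality.

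### A. Local limit theorem

*There is $s_0$ such that, for $s\ge s_0$ and all $x,x'$, the law of $Q_s$ given $X_0=x$ and $X_s=x'$ has a density $\lesssim s^{-1/2}$. Let $\mathsf T_s(z,z')$ be the transition density of $Z$ relative to $\Pi$, and let $\eta=(y'-y-js)/(\sigma\sqrt s)$. Uniformly in $\eta$ and in $|x|,|x'|\le s^{1/8}$,*

$$
\sigma\sqrt s\,\mathsf T_s(z,z')=\varphi(\eta)+o(1),\qquad \sqrt s\,\mathsf T_s(z,z')\lesssim(1+|\eta|)^{-p}. \tag{S8}
$$

*Proof.* Given $X_0=x$, the variable $Q_s$ is a polynomial of degree two in the noise on $[0,s]$. Its mean is $js+O(1+|x|^2)$, and its linear part has norm $O(|x|)$. Its quadratic part is given by the form $q_{[0,s]}$. The operator norm of this form is at most a constant $\bar\lambda$, by Young's inequality. Its squared Hilbert–Schmidt norm is half the variance of $Q_s$ at $x=0$, and is thus asymptotic to $\sigma^2s/2$.

Conditioning on $X_s=x'$ fixes $d$ orthonormal noise components at values of size $O(|x|+|x'|)$. It lowers the squared Hilbert–Schmidt norm by at most $2d\bar\lambda^2$. After diagonalization,

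$$
Q_s=js+b_0+\sum_{i\ge1}\big[\lambda_i(\zeta_i^2-1)+b_i\zeta_i\big],
$$

with independent standard normal $\zeta_i$. Here $|\lambda_i|\le\bar\lambda$, $2\sum\lambda_i^2\sim\sigma^2s$, and $|b_0|+\sum_{i\ge1} b_i^2\lesssim1+|x|^2+|x'|^2$.

By concavity of the logarithm, the characteristic function of $Q_s/\sqrt s$ at $u$ has modulus at most

$$
\prod_i\Big(1+\frac{4u^2\lambda_i^2}{s}\Big)^{-1/4}\le\Big(1+\frac{4u^2\bar\lambda^2}{s}\Big)^{-\sum_i\lambda_i^2/4\bar\lambda^2}\lesssim(1+u^2)^{-2}\qquad(s\ge s_0).
$$

The rescaled densities are therefore uniformly bounded and uniformly Lipschitz.

For $|x|,|x'|\le s^{1/8}$, the variable $(Q_s-js)/(\sigma\sqrt s)$ has bounded moments and converges in law to a standard normal. Fourier inversion gives uniform convergence of its density. A Lipschitz density at $\eta$ is bounded by a constant times the square root of the tail probability beyond $\eta$, which gives the polynomial decay. Finally, the transition density of $X$ relative to $\pi$ tends to one uniformly in this range. ∎

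### B. Survival when the drift is nonnegative

Let $j\ge0$, $\omega=1+y+|x|^2$ and $\eta_t=(Y_t-jt)/(\sigma\sqrt t)$. Define

$$
\begin{aligned}
&\ell_t=t^{-1/2},&&\Psi(\eta)=(2/\sigma)\,\eta\,\varphi(\eta)\,1_{\eta>0}&&\text{if }j=0,\\
&\ell_t=1,&&\Psi(\eta)=\varphi(\eta)&&\text{if }j>0.
\end{aligned}
$$

*There are $y_0$ and a function $0\le V(z)\lesssim\omega$, positive on $\{|x|\le1,\ y\ge y_0\}$, such that for $y>0$ and $t\ge1$,*

$$
\begin{gathered}
\ell_t^{-1}P_z(\tau>t,\ \eta_t\in d\eta)\to V(z)\Psi(\eta)\,d\eta\quad\text{weakly},\\
P_z(\tau>t)\lesssim\omega\ell_t,\qquad E_z[|\eta_t|^p;\tau>t]\lesssim\omega^p\ell_t.
\end{gathered}\tag{S9}
$$

*Proof for $j>0$.* Take $V(z)=P_z(\tau=\infty)$. Summing (S7) over dyadic time intervals shows that $V\to1$ as $y\to\infty$, uniformly in $|x|\le1$. The moment bound also follows from (S7). For the limit, replace $\{\tau>t\}$ by $\{\tau>s\}$, at a cost of at most $P_z(s<\tau<\infty)$. Apply the central limit theorem after time $s$, and then let $s\to\infty$.

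*Proof for $j=0$.* Write $\mathcal P_z(t)=P_z(\tau>t)$. The density bound of Subsection A, applied after time $t/2$, gives

$$
P_z(\tau>t,\ Y_t\le\epsilon\sqrt t)\lesssim\epsilon\,\mathcal P_z(t/2)\qquad(t\ge2s_0). \tag{S10}
$$

Choosing $\epsilon$ small and using Markov's inequality, we get

$$
\mathcal P_z(t)\le\tfrac12\mathcal P_z(t/2)+\text{const}\cdot t^{-1/2}E_z[Y_t;\tau>t]. \tag{S11}
$$

Optional stopping in (S4) gives $E_z[Y_t;\tau>t]=y+g(x)-E_zg(X_{t\wedge\tau})$, which is $\lesssim\omega+\ln t$ by (S7). Iterating (S11) yields $\mathcal P_z(t)\lesssim(\omega+\ln t)t^{-1/2}$. By the Cauchy–Schwarz inequality,

$$
E_z\sup_{u\le\tau}|X_u-e^{-Au}x|^2\lesssim1+\sum_{n\ge1}n\,\mathcal P_z(2^n)^{1/2}\lesssim\sqrt\omega .
$$

Hence $E_z[Y_t;\tau>t]\lesssim\omega$, and (S11) improves to $\mathcal P_z(t)\lesssim\omega t^{-1/2}$. Moreover the limit

$$
V(z):=\lim_{t\to\infty}E_z[Y_t;\tau>t]=y+g(x)-E_zg(X_\tau) \tag{S12}
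$$

exists. For $|x|\le1$ and large $y$ it equals $y+O(\sqrt y)$, so it is positive.

The Markov property and (S7) give

$$
\|Y_t1_{\tau>t}\|_p\le\|Y_{t/2}1_{\tau>t/2}\|_p+\text{const}\cdot\big[\sqrt t\,\mathcal P_z(t/2)^{1/p}+\omega\big].
$$

Summing over dyadic times proves the moment bound in (S9).

For the limit law we use optional stopping, in the spirit of Ref. [21]. By a time change, $Y_s+g(X_s)=\mathcal B(\langle M\rangle_s)$ for a Brownian motion $\mathcal B$ started at $y+g(x)$. In the new clock $\tilde\tau=\langle M\rangle_\tau$ is a stopping time, and $\mathcal B(\tilde\tau)=g(X_\tau)$ is integrable.

Let $\chi$ be smooth, odd, compactly supported and zero near the origin. Put $a=\sigma^2t$ and $\chi_a(s,b)=E\chi\big((b+\sqrt{a-s}\,\zeta)/\sqrt a\big)$, with $\zeta$ standard normal. Since $\chi_a(s,\mathcal B(s))$ is a bounded martingale,

$$
E[\chi(\mathcal B(a)/\sqrt a);\tilde\tau>a]=\chi_a(0,\mathcal B(0))-E[\chi_a(\tilde\tau,\mathcal B(\tilde\tau));\tilde\tau\le a].
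$$

Oddness gives $\sqrt a\,|\chi_a(s,b)|\le\|\chi'\|_\infty|b|$ and $\sqrt a\,\chi_a(s,b)\to b\,E\chi'(\zeta)$. By dominated convergence, $\sqrt a$ times the left side tends to

$$
V(z)\,E\chi'(\zeta)=2V(z)\int_0^\infty\chi(\eta)\,\eta\,\varphi(\eta)\,d\eta .
$$

It remains to return to the original clock. Outside an event of probability $O(t^{-\infty})$, the following hold:

- $|\langle M\rangle_t-a|\le t^{2/3}$ and $\langle M\rangle_{2t}>a$;
- $|g(X_s)|\le t^{2/5}$ for all $s\le2t$;
- $\mathcal B$ varies by at most $t^{2/5}$ on $[a-t^{2/3},a+t^{2/3}]$.

If exactly one of $\tilde\tau>a$ and $\tau>t$ occurs, then $\tau\le2t$ and $\tilde\tau$ lies between $a$ and $\langle M\rangle_t$. In that case $|\mathcal B(a)|\le2t^{2/5}$, so $\chi(\mathcal B(a)/\sqrt a)=0$ for large $t$. Also $|\mathcal B(a)-Y_t|\le2t^{2/5}$. The left side above therefore equals $E_z[\chi(\eta_t);\tau>t]+o(t^{-1/2})$. No mass escapes to zero, by (S10), or to infinity, by the moment bound. ∎

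### C. Arrival near the threshold

Now let $j=-v\le0$. The dual has mean current $v\ge0$. We take $\ell_t$, $\Psi$ and $\check V$ from Subsection B applied to the dual. Fix a ball $\mathbb B\subset\mathbb R^d$. For measurable $f$ with $0\le f\lesssim1_{\mathbb B}(x)e^{-\xi y}1_{y>0}$, where $\xi>0$, set

$$
U_t(z)=E_z[f(Z_t);\tau>t],\qquad \Lambda(f)=\int f\,\check V\,d\Pi .
$$

*Uniformly for $|x|\le t^{1/9}$ and $\eta$ in compact subsets of $\{\Psi>0\}$,*

$$
U_t(x,\ vt+\eta\sigma\sqrt t)=\frac{\ell_t}{\sigma\sqrt t}\,[\Lambda(f)\Psi(\eta)+o(1)]. \tag{S13}
$$

*For $|x|\le t$ and all $y$,*

$$
U_t(z)\lesssim\frac{\ell_t}{\sqrt t}\Big(1+\frac{|y+g(x)-vt|}{\sqrt t+|x|}\Big)^{-p}+O(t^{-\infty}). \tag{S14}
$$

*Proof.* By (S6), $U_s\Pi$ is the distribution at time $s$ of the killed dual started from $f\Pi$. It therefore satisfies (S9), integrated against $f\Pi$. Let $s=(1-\epsilon)t$, and ignore killing during the first time $\epsilon t$. This gives the upper bound

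$$
U_t(z)\le\bar U(z):=\int\mathsf T_{\epsilon t}(z,z')\,U_s(z')\,\Pi(dz').
$$

For $|x|\le t^{1/9}$, the region $|x'|>t^{1/9}$ contributes $O(t^{-\infty})$, both to this integral and to the mass of $U_s\Pi$. On the remaining region (S8) applies.

Take $\epsilon=1/2$. The decay in (S8) and the moments in (S9) give

$$
U_t(z)\lesssim\ell_tt^{-1/2}\big(1+|y-vt|/\sqrt t\big)^{-p}+O(t^{-\infty})\qquad(|x|\le t^{1/9}).
$$

For $|x|\le t$, insert this bound into $U_t(z)\le E_zU_{t/2}(Z_{t/2})$. The event $|X_{t/2}|>(t/2)^{1/9}$ has probability $O(t^{-\infty})$. By (S4) and (S7), $Y_{t/2}-vt/2$ differs from $y+g(x)-vt$ by a variable with $L^p$ norm $\lesssim\sqrt t+|x|$. This proves (S14).

For fixed small $\epsilon$ and $y=vt+\eta\sigma\sqrt t$, Eqs. (S8) and (S9) give

$$
\frac{\sigma\sqrt t}{\ell_s}\,\bar U(z)\to\Lambda(f)\int\frac1{\sqrt\epsilon}\,\varphi\Big(\frac{\sqrt{1-\epsilon}\,\eta'-\eta}{\sqrt\epsilon}\Big)\Psi(\eta')\,d\eta',
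$$

locally uniformly in $\eta$. By (S14), the error made by ignoring killing satisfies

$$
\bar U-U_t\lesssim\ell_tt^{-1/2}P_z(\tau\le\epsilon t)+O(t^{-\infty}).
$$

By (S7), this probability is $o(1)$ if $v>0$, and is $\lesssim\epsilon/\eta^2+o(1)$ if $v=0$. Letting $\epsilon\to0$ proves (S13). ∎

### D. Survival during the initial relaxation

We return to the system of the main text. Put $\xi=\xi_-$, $N=N^-_\xi\ge0$ and $\mathcal E=\ker N$. Itô's formula gives

$$
d\big(\tfrac12X\cdot SX\big)=\big(\operatorname{tr}A-\tfrac12|B^TSX|^2\big)dt+B^TSX\cdot dW.
$$

Subtract this from (S1), and use $G=K_\xi-B^TS$ and $dW=dW^\xi+K_\xi X\,dt$. The result is

$$
d\big(\xi Q-\tfrac12|X|_N^2\big)=\big(\mu-\operatorname{tr}A+\tfrac12|GX|^2\big)dt+GX\cdot dW^\xi. \tag{S15}
$$

A time change turns this into Eq. (12).

Next,

$$
\int_0^s|Ge^{-A_\xi u}x|^2du>0\qquad\text{for all }s>0,\ x\ne0. \tag{S16}
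$$

Otherwise the integrand would vanish for all $u$, by analyticity. Since $-A_\xi=\hat A+BG$, the decaying function $e^{-A_\xi u}x$ would then solve $\dot x=\hat Ax$. All nonzero solutions of this equation grow, which is a contradiction.

Comparing the expectations of (S4) and Eq. (12) as $s\to\infty$ gives $2\xi g(x)=\int_0^\infty|Ge^{-A_\xi u}x|^2du$ for $x\in\mathcal E$. Thus $g$ is positive definite on $\mathcal E$.

Suppose $m\ge1$. Write $x=\rho e+x^\perp$, where $\rho>0$, $e$ is a unit vector in $\mathcal E$, and $x^\perp\perp\mathcal E$. Note that $Ge=\xi De$. There are two cases.

- **(i) $D\ne0$ on $\mathcal E$.** Then $Ge\ne0$ for almost every $e$. Put $\kappa=1-e^{-\xi y}$.
- **(ii) $D=0$ on $\mathcal E$.** By (S16), $\mathcal E$ is not invariant under $A_\xi$. So $b=A_\xi e$ has $|b|_N>0$ for almost every $e$. Put $\zeta=b\cdot Nx^\perp/|b|_N$ and $\kappa=1\{\zeta<\sqrt{2\xi y}\}$.

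*For each $y>0$, almost every $(e,x^\perp)$ and every $\delta>0$, as $\rho\to\infty$,*

$$
P^\xi_z(\delta<\tau\le\sqrt\rho)\to0,\qquad P^\xi_z(\tau>\sqrt\rho)\to\kappa. \tag{S17}
$$

*Proof.* By (S16), $a_\delta/\rho^2$ tends in probability to a positive constant. With probability tending to one, $\mathcal B(a_s)+a_s/2$ then exceeds a fixed multiple of $\rho^2$ for all $s\ge\delta$. For $s\le\sqrt\rho$, the other terms of Eq. (12) are bounded below by $-O(\sqrt\rho)$. This proves the first limit.

In case (i), set $s=u/\rho^2$ with $u\le u_0$. Uniformly in $u$ and in probability, $X_s-x\to0$ and $a_s\to|Ge|^2u$. Since $Ne=0$, the first three terms of Eq. (12) sum to $o(1)$. For $u_0/\rho^2\le s\le\delta$ they are bounded below by a constant. The probability of killing in this later range thus vanishes as $\rho\to\infty$ and then $u_0\to\infty$. The survival probability tends to

$$
P\Big(\inf_{a\ge0}[\mathcal B(a)+a/2]>-\xi y\Big)=1-e^{-\xi y}.
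$$

In case (ii), set $s=u/\rho$ with $u\le u_0$. Then $X_s-\rho e\to x^\perp-ub$ and $a_s\to0$. Hence

$$
\xi Q_s\to\tfrac12u^2|b|_N^2-u|b|_N\zeta,
$$

whose minimum over $u\ge0$ is $-\max(\zeta,0)^2/2$. For $u_0/\rho\le s\le\delta$ with $\delta$ small, $|X_s|_N$ is at least $u_0|b|_N/2$ minus a tight variable. Since $\inf_a[\mathcal B(a)+a/2]$ is also tight, killing in this range is again negligible. This proves (S17) whenever $\zeta\ne\sqrt{2\xi y}$. ∎

### E. Average over the initial state

We apply Subsections A–C to $P^\xi$, for which $v=-\mu'(\xi)\ge0$. Let $0\le h(z)\le1_{\mathbb B}(x)1_{y>0}$ and $f=he^{-\xi y}/r$. Let $|F(x,y)|\lesssim1+|x|^2$. By (S2),

$$
H_t(y):=\int\nu(dx)\,F(z)\,E_z[h(Z_t);\tau>t]=e^{\mu t+\xi y}\int\nu(dx)\,r(x)\,F(z)\,U_t(z).
$$

The weight $\nu(dx)r(x)$ is proportional to $e^{-|x|_N^2/2}dx$.

If $m\ge1$, assume also that $F$ is a polynomial in $x$ of degree at most $k$ in $\rho$, where $k\in\{0,1,2\}$. Let $F_k$ be its coefficient of $\rho^k$. An overbar denotes the average over $x^\perp$ with the normalized weight $e^{-|x^\perp|_N^2/2}$. Under this weight $\zeta$ is standard normal.

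*With $\theta$ given by Eq. (8) for this $k$,*

$$
t^{-\theta}e^{-\mu t}H_t(y)\to\Lambda(f)\,e^{\xi y}\,\mathcal W_F(y),\qquad
\mathcal W_F=\begin{cases}
\sqrt{2/\pi}\;\sigma^{-3}\displaystyle\int rVF\,d\nu, & m=0,\\[6pt]
c_k\displaystyle\int de\;g(e)^{-(m+k)/2}\;\overline{\kappa F_k}, & m\ge1.
\end{cases}\tag{S18}
$$

*Here $de$ is surface measure (counting measure if $m=1$), and $c_k>0$ does not depend on $h$, $F$ or $y$. The left side is bounded uniformly in $h$, in $t\ge1$ and in bounded $y$.*

*Proof for $m=0$.* Here $v=0$ and the weight is an integrable Gaussian. Insert (S9), (S13) and (S14) into $U_t(z)=E^\xi_z[U_{t/2}(Z_{t/2});\tau>t/2]$. This gives

$$
t^{3/2}U_t(z)\to\frac{2^{3/2}}{\sigma}V(z)\Lambda(f)\int\Psi^2d\eta=\sqrt{2/\pi}\;\sigma^{-3}V(z)\Lambda(f).
$$

It also gives $t^{3/2}U_t\lesssim\omega$ for $|x|\le t$. For $|x|>t$ this bound is trivial. Dominated convergence finishes the proof.

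*Proof for $m\ge1$.* The weight is now flat along $\mathcal E$.

The region $|x|>t$ contributes $O(t^{-\infty})$ to the tilted integral. Indeed, where $|x^\perp|>\epsilon|x|$, the weight has Gaussian decay. Elsewhere, for small $\epsilon$, $g(x)$ exceeds a fixed multiple of $|x|^2$. There (S4), (S7) and the bound on $f$ give, for large $t$,

$$
U_t(z)\lesssim e^{-\xi g(x)/4}+P^\xi_x\big(|M_t|>g(x)/2\big)\lesssim|x|^{-p}.
$$

For $|x|\le t$, change variables from $\rho$ to $\eta$ by $\rho^2g(e)=vt+\eta\sigma\sqrt t$. Then

$$
\rho^{m+k-1}d\rho=\tfrac12\sigma\sqrt t\;g(e)^{-(m+k)/2}\,(vt+\eta\sigma\sqrt t)^{(m+k)/2-1}d\eta. \tag{S19}
$$

We have $|g(x)-\rho^2g(e)|\lesssim|x||x^\perp|$ and $\sqrt t+|x|\lesssim\sqrt t\,(1+|\eta|)^{1/2}(1+|x^\perp|)$. Hence (S14), with exponent $2p$, gives

$$
U_t(z)\lesssim\ell_tt^{-1/2}(1+|x^\perp|)^{4p}(1+|\eta|)^{-p}+O(t^{-\infty}).
$$

This supplies a dominating function and the asserted uniform bound. When $v>0$, the region $\rho^2g(e)<vt/2$ is first discarded: there $|\eta|$ is of order $\sqrt t$, so it contributes $O(t^{-\infty})$.

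To find the pointwise limit, fix $(e,x^\perp,\eta)$ and use the Markov property at $s=\sqrt\rho$. At this time $X_s$ is tight. By (S4), in probability,

$$
\frac{Y_s-v(t-s)}{\sigma\sqrt{t-s}}\to\eta+\Xi,\qquad
\Xi=\frac1\sigma\sqrt{\frac v{g(e)}}\Big(\nabla g(e)\cdot x^\perp+\int_0^\infty Je^{-A_\xi u}e\cdot dW^\xi_u\Big).
$$

By (S17), survival until $s$ agrees with survival until any fixed $\delta>0$, up to an event of vanishing probability. Survival until $\delta$ is independent of the noise after $\delta$. Letting $\delta\to0$ shows that survival is asymptotically independent of $\Xi$. Equations (S13), (S14) and (S17) now give

$$
\sigma\sqrt t\;\ell_t^{-1}U_t(z)\to\kappa\,\Lambda(f)\,E\Psi(\eta+\Xi).
$$

If $v>0$, then $\int E\Psi(\eta+\Xi)\,d\eta=1$, and (S19) gives the power $t^{(m+k)/2-1}$. If $v=0$, then $\Xi=0$, the integral $\int_0^\infty\eta^{(m+k)/2-1}\Psi(\eta)\,d\eta$ is finite and positive, and the power is $t^{(m+k)/4-1}$. ∎

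### F. Two auxiliary facts

*For every $\lambda$ there is a centered ball $\mathbb B$, containing the unit ball, such that*

$$
P(X_1,\dots,X_n\notin\mathbb B)\lesssim e^{-\lambda n} \tag{S20}
$$

*for the system and its reverse, started from $\nu$ or from any point of $\mathbb B$.*

Indeed, the covariance of $(X_1,\dots,X_n)$ has operator norm bounded uniformly in $n$. For small $\epsilon$ this gives $\ln E_x\exp(\epsilon\sum_i|X_i|^2)\lesssim n+|x|^2$, and the bound $\lesssim n$ in the steady state. Markov's inequality proves (S20) for a large ball. From now on we fix $\lambda>2\Gamma_*$.

*For $Y=L\pm Q$, with either sign and any $y_0$, there is $s_1\ge s_0$ such that*

$$
P_\nu(\tau>s_1,\ |X_{s_1}|\le1,\ Y_{s_1}\ge y_0)>0. \tag{S21}
$$

By (S2), it suffices to prove this for the stationary system tilted by $\xi_*$, which has zero drift. By (S7) and (S8), for large $t$ there is positive probability that $|X_t|\le1$ and that $Y_u-Y_0>y_0$ throughout $[t-s_0,t]$. On this event some rational $u<t-s_0$ satisfies $Y_u<L+\min_{[0,t]}Y$. One fixed rational $u$ does so with positive probability. Shifting the time origin to $u$ gives (S21) with $s_1=t-u$.

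### G. The downstream threshold

Here $Y=L+Q$, and $\tau_-=\tau$ is finite almost surely. Decompose $\{\tau>t\}$ according to the smallest integer $n\ge0$ with $X_{t-n}\in\mathbb B$:

$$
\mathcal P_-(t)=\sum_{n\le t}E[h_n(Z_{t-n});\tau>t-n]+O(e^{-\lambda t}),\qquad
h_n(z)=1_{\mathbb B}(x)\,P_z(X_1,\dots,X_n\notin\mathbb B,\ \tau>n).
$$

By (S20), $h_n\lesssim e^{-\lambda n}$. We may therefore apply (S18) term by term, with $F=1$ and $k=0$. This yields Eq. (8) with

$$
\mathcal C_-(L)=e^{\xi L}\,\mathcal W_1(L)\sum_{n\ge0}e^{-\mu n}\Lambda(f_n),\qquad f_n=h_ne^{-\xi y}/r.
$$

The sum is finite and independent of $L$. It is positive because $h_0=1_{\mathbb B}(x)1_{y>0}$ and $\check V>0$ on $\{|x|\le1,\ y\ge y_0\}$.

If $m\ge1$, then $\overline\kappa$ equals $1-e^{-\xi L}$ in case (i) and $\Phi(\sqrt{2\xi L})$ in case (ii). This proves that $\mathcal C_-(L)>0$, and it proves Eq. (13).

If $m=0$, Eq. (S12) and Fatou's lemma give $V(z)\ge E^\xi_z[V(Z_{s_1});\tau>s_1]$. Then (S21) implies $\mathcal W_1(L)>0$.

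### H. The upstream threshold

Now $Y=L-Q$, $\tau=\tau_+$, $\xi=\xi_+$ and $N=N^+_\xi=\hat N^-_\xi$. We reduce this case to Subsection E for the reversed system.

Choose a smooth, compactly supported function $\psi$ with $\psi(0)=1$. Apply Itô's formula to $\psi(Y_{s\wedge\tau})$ between the times $t$ and $\infty$. Since $Y_s\to\infty$ almost surely, we get

$$
\begin{gathered}
\mathcal P_+(t)=E[\psi(Y_t);\tau>t]+\int_t^\infty E[\mathcal L\psi(Z_s);\tau>s]\,ds,\\
\mathcal L\psi=\tfrac12|Dx|^2\psi''(y)-(x\cdot Cx+c)\,\psi'(y).
\end{gathered}\tag{S22}
$$

Consider $E[F(Z_s);\tau>s]$, with $F$ as in Subsection E and of bounded support in $y$. Let $n\ge0$ be the first integer with $X_{s_1+n}\in\mathbb B$. Paths with no such visit before time $s$ contribute $O(e^{-\lambda s/2})$, by (S20) and the Cauchy–Schwarz inequality.

For each $n$, the distribution of $Z_{s_1+n}$ on the surviving paths has the form $h_n(z)\,\nu(dx)\,dy$, with $h_n\lesssim e^{-\lambda n}1_{\mathbb B}(x)$. To see this, drop the survival condition and condition on $X_0,X_{s_1},\dots,X_{s_1+n}$. The density of $Y_{s_1+n}$ is then bounded, by Subsection A. The probability of the earlier misses, given $X_{s_1+n}=x$, is bounded by (S20) for the reversed system.

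By (S6), the $n$th contribution equals $\int H_{s-s_1-n}(y)\,dy$, where $H$ is computed with $h=h_n$ for the process $(\hat X,\,y+\hat Q)$. Summing (S18) over $n$ gives

$$
s^{-\theta}e^{-\mu s}E[F(Z_s);\tau>s]\to\bar\Lambda\int_0^\infty e^{\xi y}\,\mathcal W_F(y)\,dy,\qquad
\bar\Lambda=\sum_{n\ge0}e^{-\mu(s_1+n)}\Lambda(f_n). \tag{S23}
$$

All quantities on the right refer to the reversed system. Choosing $s_1$ by (S21) makes $\Lambda(f_0)>0$, so $0<\bar\Lambda<\infty$.

**The case $m=0$.** Equations (S22) and (S23) show that $t^{3/2}e^{-\mu t}\mathcal P_+(t)$ has a finite limit. For positivity, note that $\mathcal P_+(t)\ge E[F(Z_t);\tau>t]$ with

$$
F(z)=P_z(\tau<\infty)\,1\{|x|\le1,\ y_0\le y\le y_0+1\}.
$$

Passage is certain under $P_z^{\xi_*}$, so $P_z(\tau<\infty)>0$ by (S2). For large $y_0$, the limit (S23) for this $F$ is therefore positive.

**The case $m\ge1$.** For the reversed system, compare the quadratic drift terms on the two sides of (S15), and use (S5). This gives

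$$
\xi\,x\cdot Cx=-x\cdot N\hat A_\xi x+\tfrac12|\hat Gx|^2-\xi\,\hat Dx\cdot\hat Gx. \tag{S24}
$$

In case (i) of Subsection D, $\hat Ge=\xi\hat De$, so $e\cdot Ce=-\xi|De|^2/2$. Thus $F=\mathcal L\psi$ has $k=2$ and $F_2=\frac12|De|^2(\psi''+\xi\psi')$. Integration by parts gives

$$
\int_0^\infty e^{\xi y}\,\overline{\kappa F_2}\,dy=\tfrac12|De|^2\int_0^\infty(1-e^{-\xi y})(e^{\xi y}\psi')'\,dy=\tfrac12\xi|De|^2 .
$$

In case (ii), $De=\hat Ge=0$. By (S24), $F=\mathcal L\psi$ has $k=1$ and $F_1=|b|_N\,\zeta\,\psi'/\xi$, where $b=\hat A_\xi e$. Since $E[\zeta;\zeta<\sqrt{2\xi y}]=-e^{-\xi y}/\sqrt{2\pi}$,

$$
\int_0^\infty e^{\xi y}\,\overline{\kappa F_1}\,dy=\frac{|b|_N}{\xi\sqrt{2\pi}} .
$$

Both integrals are positive for almost every $e$. The first term of (S22) has $k=0$ and is of lower order. Finally, $\int_t^\infty s^\theta e^{\mu s}ds\sim t^\theta e^{\mu t}/|\mu|$. This completes the proof of Eq. (8). ∎

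## III. Total entropy production and heat in networks

### A. Total entropy production

Let $Q=-\mathcal S^{\rm tot}$. The integral fluctuation relation gives $Ee^{Q_t}=1$. In the steady state, $Q_t$ is a constant plus a centered quadratic form in the two-sided white noise, given by $q_{[0,t]}$. Its exponential moment can be finite only if $q_{[0,t]}(w)\le\|w\|^2/2$.

By translation and passage to the limit, this inequality holds on every interval. Hence $\mathcal A_{\xi,I}\ge(1-\xi)\|w\|^2/2$ for $0\le\xi<1$. It follows that $[0,1)\subset\mathcal I$, and Eq. (6) gives $N^\pm_\xi\ge(1-\xi)S>0$. The detailed fluctuation relation and (S3) give $\mu(\xi)=\mu(1-\xi)$. Thus $\xi_*=1/2$, and both tails are regular.

### B. Heat between two baths

Choose coordinates in which the energy is $\mathcal H=|x|^2/2$. The network and the heat $Q_i$ given to bath $i$ obey

$$
\begin{aligned}
dX&=(\Omega-\gamma_1-\gamma_2)X\,dt+\sum_{i=1,2}\sqrt{2T_i}\,\gamma_i^{1/2}dW_i,\\
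dQ_i&=(X\cdot\gamma_iX-T_i\operatorname{tr}\gamma_i)\,dt-\sqrt{2T_i}\,\gamma_i^{1/2}X\cdot dW_i .
\end{aligned}
$$

The friction matrices $\gamma_i\ge0$ are even under velocity reversal. The antisymmetric matrix $\Omega$ is odd, and vanishes in the overdamped case. Model (9) has $d=1$ and $\gamma_1=\gamma_2=1$. Write $\beta_i=1/T_i$.

Let $q^{(i)}$ be the form (3) for $Q_i$. Completing a square and using energy balance give, respectively,

$$
q_I^{(i)}(w)\ge-\frac{T_i}2\int_I|w_i|^2ds,\qquad q^{(1)}_{[s,s']}+q^{(2)}_{[s,s']}=\mathcal H(x(s))-\mathcal H(x(s')). \tag{S25}
$$

On $(-\infty,0]$ these relations imply $|x(0)|^2\le T_1\|w\|^2$. By Eq. (6) at $\xi=0$, this means $S\ge\beta_1$.

For the cold current $Q=-Q_2$ and $0\le\xi<\beta_2$, Eqs. (S25) and (6) give

$$
\xi\in\mathcal I,\qquad N^+_\xi\ge(1-\xi T_2)S>0,\qquad N^-_\xi\ge S\ge\beta_1 .
$$

The hot current $Q=Q_1$ equals $-Q_2$ minus the change of $\mathcal H$. It has the same $\mathcal I$ and $\mu$, and its matrices $N^\pm_\xi$ are those of the cold current shifted by $\pm\xi$. For the hot current, therefore,

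$$
N^+_\xi>0,\qquad N^-_\xi\ge\beta_1-\xi .
$$

The fluctuation symmetry $\mu(\xi)=\mu(\beta_2-\beta_1-\xi)$ holds for these networks [13–15]. We recall the reason. The generator $\mathcal L_i$ of bath $i$ satisfies $\mathcal L_i^\dagger=e^{-\beta_i\mathcal H}\mathcal L_ie^{\beta_i\mathcal H}$, and the tilted generator is

$$
\Omega x\cdot\nabla+e^{\xi\mathcal H}\mathcal L_1e^{-\xi\mathcal H}+\mathcal L_2 .
$$

Taking its adjoint, conjugating by $e^{\beta_2\mathcal H}$ and reversing velocities replaces $\xi$ by $\beta_2-\beta_1-\xi$.

Hence (7) holds with $\xi_*=(\beta_2-\beta_1)/2$. Both cold tails and the hot upstream tail are regular. The hot downstream tail is regular if $\xi_*<\beta_1$, which is the condition $T_1<3T_2$.

To see that the constant 3 is optimal, take $d=1$, $\gamma_1=1$ and $\gamma_2=\epsilon$. Then $S=(1+\epsilon)/(T_1+\epsilon T_2)$. Choosing $w=0$ at positive times in Eq. (6) gives, for the hot current,

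$$
N^-_{\xi_*}\le S-\frac{\xi_*}{1+\epsilon}\ \longrightarrow\ \beta_1-\xi_*\qquad(\epsilon\to0).
$$

If $T_1>3T_2$ this limit is negative, so the downstream tail is boundary dominated for all small $\epsilon>0$. ∎
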